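\documentclass[12pt]{amsart}

\usepackage{amsthm, amsmath, amssymb, fullpage}
\usepackage{hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Glin}{G_d^{\mathrm{lin}}}
\newcommand{\Gmean}{G_d^{\mathrm{mean}}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Gleason's problem on the polydisk has no dimension-free solution}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
A bounded analytic function $f$ on the polydisk with $f(0)=0$ can be written
as $\sum z_jg_j$ with bounded analytic $g_j$. We ask how small
$\sup\sum|g_j|$ can be made. On the Euclidean ball the corresponding quantity
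has a bound independent of the dimension. We show that on the $d$-dimensional
polydisk it can be as large as $\pi^{-1}\log d$, even for rational inner
functions in the Schur-Agler class. Consequently, Gleason's problem has a
negative answer on the unit ball of $c_0$, and of every complex Banach space
without finite cotype. The sharp order is $\log m$ for polynomials of degree
$m$, and $\log p$ on the ball of $\ell^p$, $p\geq2$. We also identify a linear
solution operator of least norm on the polydisk. Its norm has order $\sqrt d$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Gleason's problem \cite{Gleason} asks whether the functions vanishing at a
point form the ideal generated by the coordinates. Here we study it for
bounded analytic functions as the number of variables grows, with the polydisk
$\D^d$ as the main example. The question is whether the problem can be solved
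with bounds that do not depend on $d$, and hence whether it can be solved in
infinitely many variables.

Let $X$ be a complex Banach space with open unit ball $B_X$, and let
$f\in H^\infty(B_X)$ with $f(0)=0$. A \emph{solution} for $f$ is an analytic map
$g:B_X\to X^*$ such that $f(x)=\langle g(x),x\rangle$ on $B_X$. Set
\[
\gamma(f)=\inf\Big\{\sup_{x\in B_X}\|g(x)\|: g \text{ is a solution for } f\Big\}
\in[0,\infty],
\]
and define the \emph{Gleason constant} of $X$ by
\[
G(X)=\sup\{\gamma(f): \|f\|_\infty\leq1,\ f(0)=0\}.
\]
We write $G_d$ for $G(\ell^\infty_d)$. Thus $G_d$ is the best constant in
\[
f(z)=\sum_{j=1}^d z_jg_j(z),\qquad \sum_{j=1}^d|g_j(z)|\leq G_d\|f\|_\infty
\qquad(z\in\D^d).
\]
Setting the variables equal to zero one at a time shows that $G_d\leq 2d-1$.

The classical solution, due to Leibenson, is
\begin{equation}\label{leib}
g(x)=\int_0^1 Df(tx)\,dt.
\end{equation}
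See Section 6.6 of \cite{Rudin} for this and for the work of Ahern and
Schneider. On the Euclidean ball, \eqref{leib} is bounded by a constant
independent of the dimension; the standard argument is contained in Section
\ref{sec:banach}. Doubtsov \cite{Doubtsov} proved a minimality property of
\eqref{leib} among linear solution operators on the ball. Hartz, Richter and
Shalit \cite{HRS} showed that the problem cannot be solved contractively on the
ball in dimension two or more, and they used its constants to prove a von
Neumann inequality for matrix tuples. In the negative direction, Grang\'e
\cite{Grange} showed that the particular solution \eqref{leib} can be unbounded
on a convex domain with $C^1$ boundary, and Backlund and F\"allstr\"om \cite{BF}
gave non-convex domains on which Gleason's problem fails.

There are reasons to expect the polydisk to behave like the ball. The Schwarz
lemma gives $\sum_j|g_j(0)|\leq\|f\|_\infty$ for every solution, and
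$\gamma(f)\leq e\|f\|_\infty$ for every homogeneous polynomial $f$, whatever its
degree and number of variables. We know of no earlier lower bound for $G_d$ that
tends to infinity, and of no earlier answer for $X=c_0$.

Our first result shows that there is no dimension-free bound. Let $w=(w_j)$ be
a finite or infinite sequence of positive numbers with sum $1$, and put
\begin{equation}\label{Fw}
H_w(z)=\sum_j w_j\frac{1+z_j}{1-z_j},\qquad F_w=\frac{H_w-1}{H_w+1}.
\end{equation}
These functions are defined on $\D^d$ if $w$ has $d$ terms, and on $B_{c_0}$ if
$w$ is infinite.

\begin{theorem}\label{entropy}
We have $\|F_w\|_\infty\leq1$, $F_w(0)=0$, and
\[
\gamma(F_w)\geq\frac1\pi\sum_j w_j\log\frac1{w_j}.
\]
In particular, $G_d\geq\frac1\pi\log d$.
\end{theorem}

For $w=(\frac12,\frac12)$, the function $F_w$ is the familiar example
$(z_1+z_2-2z_1z_2)/(2-z_1-z_2)$. For every finite $w$ it is rational inner and
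belongs to the Schur-Agler class, so the stronger hypothesis of a transfer
function realization does not restore a dimension-free bound. Taking $w$ of
infinite entropy gives an explicit counterexample in infinitely many variables.

\begin{corollary}\label{czero}
Let $w_j$ be proportional to $(j+1)^{-1}(\log(j+1))^{-2}$ for $j\geq1$. Then
$F_w\in H^\infty(B_{c_0})$ cannot be written as $\sum_j z_jg_j$ with analytic
$g_j$ and $\sum_j|g_j|$ bounded.
\end{corollary}

Next we determine the growth in terms of the degree. Define $G(X;m)$ in the
same way as $G(X)$, using only polynomials of degree at most $m$.

\begin{theorem}\label{degree}
For $m\geq1$ and every complex Banach space $X$,
\[
G(X;m)\leq\log m+e,\qquad\text{while}\qquad G(c_0;m)\geq\frac{\log m-1}{\pi}.
\]
\end{theorem}

The upper bound is a routine estimate of \eqref{leib}. The lower bound says that
no other solution, linear or not, improves on its order.

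The failure is not confined to $c_0$, and it is not caused by bad boundary
behavior. Let $A(B_X)$ be the uniform closure on $B_X$ of the polynomials in
finitely many bounded linear functionals.

\begin{theorem}\label{banach}
\ 
\begin{enumerate}
\item If $X$ does not have finite cotype, then there is $f\in A(B_X)$ with
$f(0)=0$ and $\gamma(f)=\infty$.
\item For $2\leq p<\infty$,
\[
\frac1\pi\log\frac{p}{1+\log(p+1)}\leq G(\ell^p)\leq 2\log p+5.
\]
\end{enumerate}
\end{theorem}

Part (1) covers, for instance, every infinite-dimensional $C^*$-algebra.

Returning to $\D^d$, let $\Glin$ be the least norm of a \emph{linear} operator
that assigns a solution to each $f\in H^\infty(\D^d)$ with $f(0)=0$. For a
multi-index $\al$ let $\supp\al=\{j:\al_j\geq1\}$. For
$f=\sum_{\al\neq0}a_\al z^\al$ define
\begin{equation}\label{Sdef}
S_jf(z)=\sum_{\al:\,\al_j\geq1}\frac{a_\al}{\#\supp\al}\,z^{\al-e_j},
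\end{equation}
where $e_1,\dots,e_d$ are the standard basis vectors. Then $f=\sum_j z_jS_jf$.

\begin{theorem}\label{linear}
The operator $S=(S_1,\dots,S_d)$ has norm exactly $\Glin$, and
\[
\sqrt{d/2}\leq\Glin\leq\pi\sqrt d.
\]
Moreover, $\sum_j|S_jf|^2\leq\pi^2\|f\|_\infty^2$ on $\D^d$.
\end{theorem}

Thus $\frac1\pi\log d\leq G_d\leq\pi\sqrt d$. We have not determined the order
of $G_d$ within this range. The gap is much smaller if solutions are measured in
the Hardy space $H^1=H^1(\D^d)$. Let
\[
\gamma_1(f)=\inf\Big\{\sum_{j}\|g_j\|_{H^1}: f=\sum_j z_jg_j\Big\},
\]
and let $\Gmean$ be the supremum of $\gamma_1(f)$ over $\|f\|_\infty\leq1$,
$f(0)=0$.

\begin{theorem}\label{mean}
There is an absolute constant $C$ such that for $d\geq2$
\[
\frac1\pi\log d\leq\Gmean\leq C(\log d)^2.
\]
\end{theorem}

Throughout, $[d]=\{1,\dots,d\}$, and $\sigma$ is normalized Lebesgue measure on
a torus of the appropriate dimension.

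\section{Lower bound for the Gleason constant: Theorem \ref{entropy}}
\label{sec:lower}

A solution is far from unique, but $g_j$ is determined by $f$ on the $j$-th
coordinate axis. Although the axes meet only at the origin, integration over the
torus lets us add their contributions.

For $f$ analytic on $\D^d$ or $B_{c_0}$ with $f(0)=0$, write
$f(\zeta e_j)=\sum_{k\geq1}a_{j,k}\zeta^k$ and set
\[
\Lambda(f)=\sum_j\sum_{k\geq1}\frac{|a_{j,k}|}{k}.
\]
We will use Hardy's inequality (\cite{Duren}, Chapter 3): if
$h=\sum_{k\geq0}h_k\zeta^k\in H^1(\D)$, then
$\sum_{k\geq0}|h_k|/(k+1)\leq\pi\|h\|_{H^1}$.

\begin{lemma}\label{axes}
On $\D^d$ we have $\Lambda(f)\leq\pi\gamma_1(f)\leq\pi\gamma(f)$. On $B_{c_0}$
we have $\Lambda(f)\leq\pi\gamma(f)$.
\end{lemma}

\begin{proof}
Suppose $f=\sum_{j=1}^d z_jg_j$ on $\D^d$. Then
$f(\zeta e_j)=\zeta g_j(\zeta e_j)$, so
\[
g_j(\zeta e_j)=\sum_{k\geq1}a_{j,k}\zeta^{k-1}.
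\]
Fix $0<r<1$. By the mean value property, $g_j(rz_je_j)$ is the average of
$g_j(rz)$ over the variables $z_i\in\T$, $i\neq j$. Hardy's inequality therefore
gives
\[
\sum_{k\geq1}\frac{|a_{j,k}|}{k}r^{k-1}
\leq\pi\int_\T|g_j(r\zeta e_j)|\,d\sigma(\zeta)
\leq\pi\int_{\T^d}|g_j(rz)|\,d\sigma(z).
\]
Both ends increase with $r$. Summing over $j$ and letting $r\to1$,
\[
\Lambda(f)\leq\pi\sum_j\|g_j\|_{H^1}
=\pi\lim_{r\to1}\int_{\T^d}\sum_j|g_j(rz)|\,d\sigma(z)
\leq\pi\sup_{\D^d}\sum_j|g_j|.
\]
This proves the first statement. For the second, restrict $f$ and its solution
to the first $d$ coordinates and let $d\to\infty$.
\end{proof}

We now prove Theorem \ref{entropy}. The series defining $H_w$ converges
uniformly on $\{\|z\|_\infty\leq r\}$ for each $r<1$. Each term has positive
real part, and $H_w(0)=1$. Hence $F_w$ is analytic, $|F_w|<1$, and $F_w(0)=0$.
On the $j$-th axis,
\[
H_w(\zeta e_j)=1+\frac{2w_j\zeta}{1-\zeta},
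\]
so that
\begin{equation}\label{axis}
F_w(\zeta e_j)=\frac{w_j\zeta}{1-(1-w_j)\zeta}
=\sum_{k\geq1}w_j(1-w_j)^{k-1}\zeta^k.
\end{equation}
It follows that
\begin{equation}\label{LambdaFw}
\Lambda(F_w)\geq\sum_j w_j\sum_{k\geq1}\frac{(1-w_j)^k}{k}
=\sum_j w_j\log\frac1{w_j},
\end{equation}
and Lemma \ref{axes} gives the stated bound. The choice $w_1=\dots=w_d=1/d$
yields $G_d\geq\frac1\pi\log d$, which proves Theorem \ref{entropy}. We write
$F_d$ for the function belonging to this choice.

For the weights in Corollary \ref{czero}, $w_j\log(1/w_j)$ is comparable to
$(j\log j)^{-1}$ for large $j$. The series in \eqref{LambdaFw} diverges, and the
corollary follows.

Let us also verify the remark made after Theorem \ref{entropy}. If $w$ is
finite, then $H_w$ is rational and purely imaginary almost everywhere on $\T^d$,
so $F_w$ is rational inner. If $T_1,\dots,T_d$ are commuting strict contractions
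on a Hilbert space, then each $(I+T_j)(I-T_j)^{-1}$ has positive real part. The
same is then true of $H_w(T)$, so its Cayley transform $F_w(T)$ is a
contraction. This is the definition of the Schur-Agler class.

\section{Growth in terms of the degree: Theorem \ref{degree}}

For the upper bound, let $f$ be a polynomial of degree at most $m$ on $X$ with
$f(0)=0$ and $|f|\leq1$ on $B_X$. The case $m=1$ is trivial, so assume $m\geq2$.
Cauchy's estimate gives $\|Df(x)\|\leq(1-\|x\|)^{-1}$. For $x,v\in B_X$, the
polynomial $\zeta\mapsto Df(\zeta x)v$ has degree at most $m-1$ and is bounded
by $m$ on $|\zeta|\leq1-1/m$. By the maximum principle applied to its reversal,
it is bounded on $|\zeta|\leq1$ by
\[
m(1-1/m)^{-(m-1)}\leq em.
\]
So the solution \eqref{leib} satisfies
\[
\|g(x)\|\leq\int_0^{1-1/m}\frac{dt}{1-t}+\frac1m\cdot em=\log m+e.
\]
If $f$ is homogeneous of degree $m$, then $g=Df/m$, which gives the bound $e$
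quoted in the introduction.

For the lower bound, let $F_d^{(k)}$ be the homogeneous term of degree $k$ in
$F_d$, and form the Fej\'er mean
\[
P=\sum_{k=1}^m\Big(1-\frac k{m+1}\Big)F_d^{(k)}.
\]
Since $P(z)$ is the average of $F_d(\lambda z)$, $\lambda\in\T$, against the
Fej\'er kernel, $\|P\|_\infty\leq1$. View $P$ as a polynomial on $c_0$. By
\eqref{axis},
\[
\Lambda(P)=\sum_{k=1}^m\Big(1-\frac k{m+1}\Big)\frac{(1-1/d)^{k-1}}{k}.
\]
As $d\to\infty$ this tends to $\sum_{k=2}^{m+1}1/k\geq\log m-1$. Lemma
\ref{axes} now completes the proof of Theorem \ref{degree}.

\section{Other Banach spaces: Theorem \ref{banach}}\label{sec:banach}

Both lower bounds come from transferring $F_d$ to $X$.

\begin{lemma}\label{transfer}
Let $J:\ell^\infty_d\to X$ and $Q:X\to\ell^\infty_d$ be linear contractions with
$QJ=rI$, where $0<r\leq1$. Then $f=F_d\circ Q$ satisfies $\|f\|_\infty\leq1$,
$f(0)=0$, and
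\[
\gamma(f)\geq\frac1\pi\log\frac1{1-r+1/d}.
\]
\end{lemma}

\begin{proof}
If $g$ is a solution for $f$, then $z\mapsto J^*g(Jz)$ is a solution for
$f(Jz)=F_d(rz)$, and its norm is no larger. By \eqref{axis},
\[
\Lambda(F_d(r\,\cdot))\geq\sum_{k\geq1}\frac{r^k(1-1/d)^k}{k}
=\log\frac1{1-r+r/d}\geq\log\frac1{1-r+1/d}.
\]
Now apply Lemma \ref{axes}.
\end{proof}

To prove (1), we use the theorem of Maurey and Pisier (\cite{MP}; see also
Chapter 14 of \cite{DJT}). It says that if $X$ does not have finite cotype, then
for every $d$ and every $\rho<1$ there is a linear map $J:\ell^\infty_d\to X$
with
\[
\rho\|z\|_\infty\leq\|Jz\|\leq\|z\|_\infty.
\]
Fix $0<r<\rho$. Extending the coordinates of $rJ^{-1}$ by the Hahn-Banach
theorem, we obtain $Q:X\to\ell^\infty_d$ with $QJ=rI$ and $\|Q\|\leq r/\rho<1$.
The Taylor series of $F_d$ converges uniformly on $Q(B_X)$, so
$F_d\circ Q\in A(B_X)$. Since $d$ can be arbitrarily large and $r$ arbitrarily
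close to $1$, Lemma \ref{transfer} shows that $\gamma$ is unbounded on the unit
ball of $A_0=\{f\in A(B_X):f(0)=0\}$.

Let $\mathcal{E}$ be the space of bounded analytic maps $g:B_X\to X^*$ for which
the function $\langle g(x),x\rangle$ belongs to $A_0$. This is a Banach space in
the supremum norm, and $g\mapsto\langle g(x),x\rangle$ is a bounded operator
from $\mathcal{E}$ to $A_0$. If it were onto, the open mapping theorem would make
$\gamma$ bounded on the unit ball of $A_0$. So it is not onto, which proves (1).

For the lower bound in (2), let $d=\lceil p\rceil$ and
\[
Jz=d^{-1/p}(z_1,\dots,z_d,0,\dots),\qquad Qx=(x_1,\dots,x_d).
\]
Then $r=d^{-1/p}$ and
\[
1-r+\frac1d\leq\frac{\log d}{p}+\frac1p\leq\frac{1+\log(p+1)}{p},
\]
so Lemma \ref{transfer} gives the claim.

The upper bound in (2) uses the standard smoothness estimate for $\ell^p$. Let
$u$ be a unit vector and let $u^*=(|u_i|^{p-2}\bar u_i)_i$ be its norming
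functional. We claim that for $a>0$ and $\langle u^*,y\rangle=0$,
\begin{equation}\label{smooth}
\|au+y\|_p^2\leq a^2+(p-1)\|y\|_p^2.
\end{equation}
Indeed, for real $s$ put $N(s)=\|au+sy\|_p^p$. Then $N\geq a^p$, $N'(0)=0$, and
by H\"older's inequality $N''\leq p(p-1)N^{1-2/p}\|y\|_p^2$. Since $2/p\leq1$,
\[
(N^{2/p})''\leq\tfrac2pN^{2/p-1}N''\leq2(p-1)\|y\|_p^2,
\]
and \eqref{smooth} follows by integrating twice.

Now let $\|f\|_\infty\leq1$ and $f(0)=0$, let $g$ be given by \eqref{leib}, and
let $x=\rho u$ with $0<\rho<1$. By the Schwarz lemma,
\[
|\langle g(x),u\rangle|=|f(x)|/\rho\leq1.
\]
Let $v$ be a unit vector with $\langle u^*,v\rangle=0$, and let $0<t<1$. The
point $tx+\zeta v$ lies in the open unit ball if $|\zeta|\leq1-t$. By
\eqref{smooth}, it also does so if $|\zeta|^2\leq(1-t)/p$. Cauchy's estimate on
these two disks gives
\[
|\langle g(x),v\rangle|
\leq\int_0^{1-1/p}\frac{dt}{1-t}+\int_{1-1/p}^1\sqrt{\frac p{1-t}}\,dt
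=\log p+2.
\]
Every unit vector has the form $cu+y$ with $|c|\leq1$,
$\langle u^*,y\rangle=0$ and $\|y\|_p\leq2$. Hence
$\|g(x)\|\leq1+2(\log p+2)$, and Theorem \ref{banach} is proved.

\section{The best linear solution: Theorem \ref{linear}}\label{sec:linear}

The operator \eqref{Sdef} shares each monomial equally among the variables that
occur in it. This is the rule behind the Shapley value in game theory, and
formula \eqref{owen} below is Owen's integral formula for that value
\cite{Owen}.

For $T\subseteq[d]$, let $z_T$ be the point obtained from $z$ by replacing the
coordinates outside $T$ with $0$. Put
\[
W_T(x)=\prod_{i\in T}x_i\prod_{i\notin T}(1-x_i),
\]
and note that
\begin{equation}\label{Wsum}
\sum_{T\supseteq R}W_T(x)=\prod_{i\in R}x_i\qquad(R\subseteq[d]).
\end{equation}
Given $f=\sum_{\al\neq0}a_\al z^\al$, define
\[
\Phi_z(x)=\sum_{T\subseteq[d]}W_T(x)f(z_T)
=\sum_\al a_\al z^\al\prod_{i\in\supp\al}x_i.
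\]
Since $\int_0^1t^{s-1}dt=1/s$, we have
\begin{equation}\label{owen}
z_jS_jf(z)=\int_0^1\partial_j\Phi_z(t,\dots,t)\,dt.
\end{equation}

Let $\E_t$ denote expectation over a random set $T\subseteq[d]$ that contains
each index independently with probability $t\in(0,1)$. Differentiating $W_T$
gives
\[
\partial_j\Phi_z(t,\dots,t)=\E_t\Big[f(z_T)\frac{1_{j\in T}-t}{t(1-t)}\Big].
\]
The random variables $(1_{j\in T}-t)/\sqrt{t(1-t)}$ are orthonormal. By Bessel's
inequality and \eqref{owen},
\[
\Big(\sum_j|z_jS_jf(z)|^2\Big)^{1/2}
\leq\|f\|_\infty\int_0^1\frac{dt}{\sqrt{t(1-t)}}=\pi\|f\|_\infty.
\]
The factors $z_j$ can be removed by applying the maximum principle on $r\D^d$,
whose distinguished boundary is $r\T^d$, and letting $r\to1$. This proves the
last statement of Theorem \ref{linear}. By Cauchy-Schwarz it also gives
$\|S\|\leq\pi\sqrt d$.

For $\ep\in\T^d$ and $T\subseteq[d]$ define
\[
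m_\ep(T)=\sum_{j=1}^d\ep_j\int_0^1\partial_jW_T(t,\dots,t)\,dt,
\qquad
M=\max_{\ep\in\T^d}\sum_{T\neq\emptyset}|m_\ep(T)|.
\]
By \eqref{owen} and $f(0)=0$,
\[
\sum_j\ep_jz_jS_jf(z)=\sum_{T\neq\emptyset}m_\ep(T)f(z_T).
\]
Maximizing over $\ep$ and removing the factors $z_j$ as before, we obtain
$\|S\|\leq M$. The next lemma shows that $\|S\|=\Glin=M$. Its proof combines the
usual averaging over a symmetry group with Wiener's method of recovering atoms
from Fourier coefficients.

\begin{lemma}
Every linear solution operator $L=(L_1,\dots,L_d)$ has $\|L\|\geq M$.
\end{lemma}

\begin{proof}
Averaging over permutations of the variables produces a linear solution operator
of no larger norm. So we may assume that $L$ commutes with these permutations.
For $\al\neq0$, let $\omega_j(\al)$ be the coefficient of $z^\al$ in
$z_jL_j(z^\al)$. Then
\begin{equation}\label{omega}
\sum_j\omega_j(\al)=1,\qquad\omega_j(\al)=0\ \text{ if }\al_j=0,
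\end{equation}
and $\omega_j(\al)$ is unchanged when $j$ and $\al$ are permuted together.

Fix $\ep\in\T^d$ and put $L^\ep f=\sum_j\ep_jz_jL_jf$. Let
$P=\sum_{\al\neq0}b_\al z^\al$ be a polynomial, and let
$P_\lambda(z)=P(\lambda_1z_1,\dots,\lambda_dz_d)$. For $0<r<1$,
\[
\int_{\T^d}(L^\ep P_\lambda)(r\bar\lambda)\,d\sigma(\lambda)
=\sum_\al b_\al r^{|\al|}\sum_j\ep_j\omega_j(\al),
\]
and the left side has modulus at most $\|L\|\,\|P\|_\infty$. Let $r\to1$. By the
Hahn-Banach and Riesz theorems, there is a measure $\mu$ on $\T^d$ with
$\|\mu\|\leq\|L\|$ and
\[
\int z^\al\,d\mu=\sum_j\ep_j\omega_j(\al)\qquad(\al\neq0).
\]

Fix a nonempty $R\subseteq[d]$ and average this identity over all $\al$ with
$\supp\al=R$ and $\max_i\al_i\leq N$. By \eqref{omega} and symmetry, the right
side becomes $\frac1{\#R}\sum_{j\in R}\ep_j$. By dominated convergence, the left
side tends to $\mu(\{z:z_i=1\text{ for all }i\in R\})$ as $N\to\infty$. In terms
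of the disjoint sets
\[
Z_T=\{z\in\T^d: z_i=1\text{ if and only if }i\in T\},
\]
this says that
\[
\sum_{T\supseteq R}\mu(Z_T)=\frac1{\#R}\sum_{j\in R}\ep_j
=\sum_{T\supseteq R}m_\ep(T),
\]
where the second equality follows from \eqref{Wsum}. Downward induction on $\#R$
now gives $\mu(Z_T)=m_\ep(T)$ for every nonempty $T$. Therefore
$\|L\|\geq\|\mu\|\geq\sum_{T\neq\emptyset}|m_\ep(T)|$.
\end{proof}

It remains to bound $M$ from below. For $d=1$ we have $M=1$, so let $d\geq2$. If
$\#T=k$ with $1\leq k\leq d-1$, evaluating two beta integrals gives
\[
\binom dk m_\ep(T)=\frac1k\sum_{j\in T}\ep_j-\frac1{d-k}\sum_{j\notin T}\ep_j.
\]
As a function of $\ep\in\T^d$, the right side is a linear form $Y$ with
$\|Y\|_2^2=\frac1k+\frac1{d-k}\geq\frac4d$. Every linear form satisfies
$\|Y\|_4^4\leq2\|Y\|_2^4$, so H\"older's inequality gives
$\|Y\|_1\geq\|Y\|_2/\sqrt2$. Averaging over $\ep$ and summing over $T$,
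\[
M\geq(d-1)\sqrt{2/d}\geq\sqrt{d/2}.
\]
This finishes the proof of Theorem \ref{linear}.

\section{Upper bound for the mean constant: Theorem \ref{mean}}

The lower bound in Theorem \ref{mean} is contained in Lemma \ref{axes} and
\eqref{LambdaFw}. For the upper bound we first show that the contribution of the
axes is never larger, up to a constant, than it is for $F_d$.

We need Kolmogorov's weak type inequality (\cite{CMR}, Chapter 3): there is an
absolute constant $C_0$ such that, for every measure $\nu$ on $\T$, the boundary
values of $h(\zeta)=\sum_{k\geq0}\hat\nu(k)\zeta^k$ satisfy
$\sigma(\{|h|>s\})\leq C_0\|\nu\|/s$ for all $s>0$.

\begin{lemma}\label{axisupper}
Let $1\leq n\leq d$, and let $h$ be analytic near $\overline{\D}^n$ with
$|h|\leq1$ on $\overline{\D}^n$. Put $h_j(\zeta)=h(\zeta e_j)-h(0)$. Then
\[
\sum_{j=1}^n\|h_j\|_{H^1}\leq A:=1+2C_0\log(2d).
\]
\end{lemma}

\begin{proof}
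Let $\psi_1,\dots,\psi_n$ be one-variable polynomials that vanish at $0$ and are
bounded by $1$ on $\T$. For $\lambda\in\T$ we integrate $h$ against a Riesz
product:
\[
\int_{\T^n}h\prod_j\big(1+\re(\bar\lambda\psi_j(z_j))\big)\,d\sigma
=\int_{\T^n}h\prod_j\Big(1+\frac\lambda2\overline{\psi_j(z_j)}\Big)\,d\sigma.
\]
The equality holds because any term containing $\psi_j(z_j)$ integrates to zero
in $z_j$. The product on the left is a probability density. So the right side is
a polynomial in $\lambda$ that is bounded by $1$ on $\T$, and its linear
coefficient gives
\[
\Big|\sum_j\int_\T h_j\overline{\psi_j}\,d\sigma\Big|\leq2.
\]
Let $\eta_j$ be the supremum of $|\int_\T h_j\overline{\psi_j}\,d\sigma|$ over
all such $\psi_j$. Then $\sum_j\eta_j\leq2$.

By the Hahn-Banach and Riesz theorems, there is a measure of norm $\eta_j$ whose
Fourier coefficients at $k\geq1$ are the Taylor coefficients of $h_j$.
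Kolmogorov's inequality, applied to $h_j(\zeta)/\zeta$, gives
$\sigma(\{|h_j|>s\})\leq C_0\eta_j/s$. Since $|h_j|\leq2$,
\[
\|h_j\|_{H^1}\leq\frac1d+\int_{1/d}^2\frac{C_0\eta_j}{s}\,ds
=\frac1d+C_0\eta_j\log(2d).
\]
Summing over $j$ proves the lemma.
\end{proof}

To prove Theorem \ref{mean}, let $\|f\|_\infty\leq1$ and $f(0)=0$. We estimate
$\sum_j\|S_jf\|_{H^1}$. Replacing $f(z)$ by $f(rz)$ and letting $r\to1$ at the
end, we may assume that $f$ is analyt near $\overline{\D}^d$. For a fixed
$T\subseteq[d]$, freeze the variables in $T$ on the torus, apply Lemma
\ref{axisupper} in the remaining variables, and integrate. This gives
\[
\sum_{j\notin T}\int_{\T^d}|f(z_{T\cup\{j\}})-f(z_T)|\,d\sigma(z)\leq A.
\]
In the notation of Section \ref{sec:linear}, since $\Phi_z$ is affine in each
variable,
\[
\partial_j\Phi_z(t,\dots,t)
=\frac1{1-t}\,\E_t\big[1_{j\notin T}\big(f(z_{T\cup\{j\}})-f(z_T)\big)\big].
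\]
In particular $|\partial_j\Phi_z(t,\dots,t)|\leq2$, and
\[
\sum_j\int_{\T^d}|\partial_j\Phi_z(t,\dots,t)|\,d\sigma(z)
\leq\min\Big(2d,\frac A{1-t}\Big).
\]
By \eqref{owen},
\[
\sum_j\|S_jf\|_{H^1}\leq\int_0^{1-1/d}\frac{A\,dt}{1-t}+2=A\log d+2,
\]
which proves Theorem \ref{mean}.

The last two theorems limit the possible approaches to the exact order of $G_d$.
By Theorem \ref{linear}, an upper bound of smaller order than $\sqrt d$ requires
a solution that depends nonlinearly on $f$. By Theorem \ref{mean}, a lower bound
of larger order than $(\log d)^2$ cannot come from integrating $\sum_j|g_j|$
against Lebesgue measure on the torus. We also do not know whether $G(\ell^1)$ is
finite.

\end{document}
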